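# The codegree Turán density of the tight cycles $C_5$, $C_7$ and $C_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 3-uniform tight cycles of lengths 5, 7 and 8 have codegree Turán density $1/3$. Hence $\gamma(C_\ell)=1/3$ for every $\ell\ge5$ not divisible by 3, which settles a problem of Piga, Sanhueza-Matamala and Schacht. We also prove that $\gamma(F_{3,3})=1/2$. The proofs use a limit form of an idea of Falgas-Ravry, Marchant, Pikhurko and Vaughan: clone a vertex, and apply the codegree condition to the pair of clones. No computer calculation is needed.

## 1. Introduction

For a 3-graph $H$, let $\delta_2(H)$ be the minimum number of edges containing a pair of vertices. Let $\mathrm{coex}(n,F)$ be the maximum of $\delta_2(H)$ over $F$-free 3-graphs $H$ on $n$ vertices. Mubayi and Zhao [12] showed that the *codegree Turán density*
$$\gamma(F)=\lim_{n\to\infty}\mathrm{coex}(n,F)/n$$
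exists.

The tight cycle $C_\ell$ has vertex set $\mathbb Z_\ell$ and edges $\{i,i+1,i+2\}$. If $3\mid\ell$, then $C_\ell$ is tripartite and $\gamma(C_\ell)=0$. Otherwise a standard construction gives $\gamma(C_\ell)\ge1/3$. Take three nearly equal vertex classes indexed by $\mathbb Z_3$, and all triples whose indices sum to 1. The minimum codegree is $n/3-O(1)$, and summing over the edges of a copy of $C_\ell$ gives $\ell\equiv0\pmod 3$.

### Previous results

- Piga, Sanhueza-Matamala and Schacht [13] proved $\gamma(C_\ell)=1/3$ for $\ell\in\{10,13,16\}$ and for all $\ell\ge19$ not divisible by 3. They suggested that this holds for every $\ell\ge5$ not divisible by 3.
- Ma [10] settled $\ell=11$, and hence $\ell=14,17$. Ma and Rong [11] list $\ell\in\{4,5,7,8\}$ as the remaining open cases.
- Balogh, Clemen and Lidický [1] proved $\gamma(C_5)\le0.3993$ using flag algebras. The same bound follows for $C_8$.
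- For $C_7$, the best published bound I know is the Turán density $2\sqrt3-3\approx0.464$, determined by Bodnár, León, Liu and Pikhurko [2].

The ordinary and codegree-squared Turán densities of $C_\ell$ are now known for all $\ell\ge5$ (see [5]). They do not improve these bounds.

### New results

**Theorem 1.** *We have $\gamma(C_5)=\gamma(C_7)=1/3$. Consequently $\gamma(C_\ell)=1/3$ for every $\ell\ge5$ not divisible by 3.*

The cases $\ell=5,7,8$ are new. The only length left open is $\ell=4$, where Czygrinow and Nagle [3] conjecture the value $1/2$.

The second sentence of Theorem 1 follows from the first, as noted in [13]. Blow-up invariance [12] gives $\gamma(F)\le\gamma(F')$ whenever there is a homomorphism $F\to F'$. The cyclic sequence $1,2,3,1,2,3,4,\dots,\ell$ defines a homomorphism $C_{\ell+3}\to C_\ell$.

Let $F_{3,3}$ consist of the edge $123$ and the nine triples with one vertex in $\{1,2,3\}$ and two in $\{4,5,6\}$. The best previous bounds I know are $1/2\le\gamma(F_{3,3})\le0.604$, from [1].

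**Theorem 2.** *We have $\gamma(F_{3,3})=1/2$.*

### The idea

In their combinatorial proof that $\gamma(F_{3,2})=1/3$, Falgas-Ravry, Marchant, Pikhurko and Vaughan [7, Section 2] duplicate a vertex of a small configuration. They then average the codegree condition over a weighted set of pairs that includes the pair of clones.

To see why this helps with $C_5$, imagine that every vertex $v$ has perfect clones $v',v'',\dots$, and write $v\to z$ if $vv'z$ is an edge. If there is no $C_5$ and $v\to z$, then three sets are pairwise disjoint: the out-neighbourhood of $v$, the in-neighbourhood of $v$, and the neighbourhood of the pair $vz$. Choosing $v$ with at least average in-degree gives the bound $1/3$.

Real clones are not perfect, since a further vertex may treat them differently. We record what survives in a limit object, the *clone kernel*, and show that the imperfection cannot increase the codegree.

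The pair labels used below play the role of palette colours in uniform Turán problems [9]. Connections between those problems and codegree problems were developed in [4].

## 2. Limits and clones

Write $I=[0,1]$ and $|S|$ for Lebesgue measure. An integral without differentials is taken over all its free variables, with Lebesgue measure.

### 2.1 Hypergraphons

A *hypergraphon* is a Borel function
$$W(x_1,x_2,x_3;x_{12},x_{13},x_{23}):I^6\to[0,1]$$
that is invariant under permutations of the indices $1,2,3$, where $x_{ij}=x_{ji}$. We call $x_i$ a *vertex* and $x_{ij}$ the *label* of the pair $ij$. Put
$$t(F,W)=\int\prod_{ijk\in E(F)}W(x_i,x_j,x_k;x_{ij},x_{ik},x_{jk}).$$
For a finite 3-graph $H$, let $t(F,H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism.

We use the following theorem of Elek and Szegedy [6] (see also [14]). *Every sequence of 3-graphs $H_n$ with $|V(H_n)|\to\infty$ has a subsequence along which $t(F,H_n)\to t(F,W)$ for all $F$, for some hypergraphon $W$.*

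**Lemma 3.** *Let $F$ be a 3-graph with at least one edge, and let $\alpha=\gamma(F)$. There is a $\{0,1\}$-valued hypergraphon $W$ with $t(F,W)=0$ and*
$$d(v,v';p):=\int W(v,v',z;p,s,s')\,dz\,ds\,ds'\ge\alpha\quad\text{for a.e. }(v,v',p).\tag{1}$$

*Proof.* Let $W$ be a limit of extremal $F$-free 3-graphs $H_n$. Then $t(F,W)=0$.

Let $B_k$ consist of $k$ edges through a common pair. Then $t(B_k,H_n)$ is the $k$th moment of the normalised codegree of a random pair, and $t(B_k,W)=\int d^k$. Convergence of moments on $[0,1]$ implies convergence in distribution, so (1) holds.

Finally, replace $W$ by the indicator of $\{W>0\}$. Both properties are preserved. ∎

From now on $W$ and $\alpha$ are as in Lemma 3. Let $Y=I^2$. A point $(z,s)\in Y$ represents a vertex $z$ together with the label $s$ joining it to a given vertex $v$. The *link* of $v$ is
$$G_v((z,s),(w,t);f)=W(v,z,w;s,t,f),\qquad \bar G_v(y,y')=\int G_v(y,y';f)\,df.$$
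The function $\bar G_v$ is symmetric. By (1), almost every $v$ satisfies
$$\int\bar G_v(y,y')\,dy'\ge\alpha\quad\text{for a.e. }y\in Y.\tag{2}$$
For $S\subseteq Y$ we write $S_z=\{s:(z,s)\in S\}$.

### 2.2 Weak convergence

For measurable functions $I^k\to[0,1]$, write $h_n\rightharpoonup h$ if $\int h_ng\to\int hg$ for every $g\in L^1$. Modulo null sets, these functions form a compact metrisable space. We need two standard facts.

**(W1)** An integral of a finite product of $[0,1]$-valued factors passes to the limit if each factor converges either in $L^1$ or weakly, and the weakly convergent factors depend on pairwise disjoint sets of variables.

Indeed, the product of the weakly convergent factors converges weakly, as one sees by testing on product functions. The product of the other factors converges in $L^1$.

**(W2)** Given $[0,1]$-valued functions $h_{i_1\dots i_r}$ indexed by $i_1<\dots<i_r$, we can pass to an infinite set of indices on which $h_{i_1\dots i_r}\rightharpoonup h$ as $i_1\to\infty$, uniformly in the other indices.

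To prove this, cover the compact space by finitely many sets of diameter at most $1/m$. Apply Ramsey's theorem successively for $m=1,2,\dots$, and diagonalise.

### 2.3 Clone kernels

Choose vertices $v_1,v_2,\dots$ independently, each uniformly from some set of positive measure. Choose independent uniform labels $p_{ij}$. For $i<j$ put
$$D_{ij}(z,s,s')=W(v_i,v_j,z;p_{ij},s,s').$$
Any finitely many of the chosen variables have an absolutely continuous joint law. By (1) and Fubini's theorem, the following therefore hold almost surely.

**(T1)** $\int D_{ij}\ge\alpha$ for all $i<j$.

**(T2)** Suppose that a given integral of a nonnegative function of vertex and label variables is zero, as $t(F,W)$ is. Then it remains zero whenever some vertex variables are frozen at distinct terms $v_i$, and the labels between them are frozen at the corresponding $p_{ij}$.

We apply (T2) to only finitely many integrals, each specified independently of the sequence. Call a sequence *typical* if it satisfies (T1) and these instances of (T2). Subsequences of typical sequences are typical.

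**Lemma 4.** *Let $h^1,\dots,h^r$ be bounded Borel functions of a vertex $v$ and of further variables, and write $h^a_v$ for their sections at $v$. For almost every $x\in I$ there are a typical sequence and a function $D:I^3\to[0,1]$ such that*
$$G_{v_i}\to G_x\ \text{ and }\ h^a_{v_i}\to h^a_x\ \text{ in }L^1\text{ for all }a,\qquad D_{ij}\rightharpoonup D,\qquad \int D\ge\alpha.$$

*Proof.* The map $v\mapsto(G_v,h^1_v,\dots,h^r_v)$ is measurable and takes values in a separable metric space. For almost every $x$, the image of $x$ lies in the support of the image measure. For such $x$, choose $v_i$ uniformly from the preimage of the ball of radius $1/i$ about that image. This preimage has positive measure. Fix a typical outcome and apply (W2). ∎

We call $D$ a *clone kernel* at $x$. It need not be symmetric in its last two variables. We abbreviate $G_{v_i}$ to $G_i$.

## 3. The five-cycle

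Let $F=C_5$, and suppose for a contradiction that $\alpha>1/3$.

### Step 0: a vertex of large in-degree

Define a probability measure $\mu_n$ on triples $\omega=(w,w',f)\in I^3$ as follows. Choose one of the $n$ intervals $[(j-1)/n,j/n]$ uniformly. Choose $w,w'$ independently and uniformly in it, and choose $f$ uniformly in $I$.

The measure $\mu_n$ is absolutely continuous, and each of $w,w'$ is uniform on $I$. Moreover,
$$\int|h(w)-h(w')|\,d\mu_n\to0\qquad\text{for every }h\in L^1(I).\tag{3}$$
This is clear for continuous $h$ and follows in general by approximation.

Put
$$e_v(\omega)=\int G_v((w,t),(w',t');f)\,dt\,dt',\qquad \tau_n(v)=\int e_v\,d\mu_n.$$
By (1), $\int\tau_n(v)\,dv=\int d(w,w';f)\,d\mu_n\ge\alpha$. The reverse Fatou lemma shows that $\limsup_n\tau_n(v)\ge\alpha$ on a set of positive measure.

Fix $x$ in this set that satisfies (2) and Lemma 4. Fix the corresponding typical sequence and clone kernel $D$. Write $G=G_x$, $e=e_x$ and $\tau_n=\tau_n(x)$. Restrict $n$ to a subsequence on which $\tau_n>0$ and $\liminf\tau_n\ge\alpha$.

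### Step 1: the support of the kernel

**Claim 1.** *There are measurable sets $L,R\subseteq Y$ such that*

*(a) $\bar G=0$ a.e. on $L\times R$;*

*(b) for a.e. $(z,s,s')$ with $D(z,s,s')>0$, we have $s\in L_z$ and $s'\in R_z$.*

*Proof.* For $a<i<b$ define
$$\rho_{aib}(z,s)=\int D_{ai}(z,s_a,s)\,D_{ab}(z,s_a,s_b)\,ds_a\,ds_b,$$
$$\lambda_{aib}(w,t)=\int D_{ib}(w,t,t_b)\,D_{ab}(w,t_a,t_b)\,dt_a\,dt_b.$$
Applying (T2) to the tight cycle $(v_a,z,v_i,w,v_b)$ gives
$$\int\rho_{aib}(y)\,\bar G_i(y,y')\,\lambda_{aib}(y')=0.$$
By (W2) we may assume $\rho_{aib}\rightharpoonup\rho$ and $\lambda_{aib}\rightharpoonup\lambda$. By (W1), $\int\rho(y)\bar G(y,y')\lambda(y')=0$. Thus (a) holds with $L=\{\lambda>0\}$ and $R=\{\rho>0\}$.

For (b), let $S=Y\setminus L$ and $\eta=\int\mathbf 1_S(z,s)D(z,s,s')$. Put
$$h_{ib}(z,s')=\int\mathbf 1_S(z,s)\,D_{ib}(z,s,s')\,ds.$$
As the indices $a<i<b$ tend to infinity,
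$$\int h_{ib}\to\eta,\qquad \int h_{ab}h_{ib}\le\int_S\lambda_{aib}\to0.$$
Fix $k$, take $b=m+k+1$, and let $m\to\infty$. By Cauchy–Schwarz,
$$k^2\eta^2+o(1)=\Big(\sum_{i=m+1}^{m+k}\int h_{ib}\Big)^2\le\int\Big(\sum_{i=m+1}^{m+k}h_{ib}\Big)^2\le k+o(1).$$
Since $k$ is arbitrary, $\eta=0$.

For $R$, let $S=Y\setminus R$ and $h'_{ai}(z,s)=\int D_{ai}(z,s,s')\mathbf 1_S(z,s')\,ds'$. Then $\int h'_{ai}h'_{ab}\le\int_S\rho_{aib}\to0$. The same argument with the common index $a=m$ gives $\int D(z,s,s')\mathbf 1_S(z,s')=0$. ∎

Put $M=L\cap R$ and
$$\sigma=\int\big(2|L_z||R_z|-|M_z|^2\big)\,dz.$$
By (b),
$$\sigma\ge\int|L_z||R_z|\,dz\ge\int D\ge\alpha.\tag{4}$$
In particular $|M|>0$, since otherwise $|L_z||R_z|\le1/4$ almost everywhere.

### Step 2: exceptional pairs

For $y\in Y$ and $\omega=(w,w',f)$, define
$$\Phi(y,\omega)=\int\bar G(y,(w,t))\,G((w,t),(w',t');f)\,dt\,dt',$$
$$\Psi(y,\omega)=\int\bar G(y,(w',t'))\,G((w,t),(w',t');f)\,dt\,dt'.$$
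Let $B(y,\omega)=1$ if both quantities are positive, and $B(y,\omega)=0$ otherwise.

**Claim 2.** *For a.e. $(z,s,s',\omega)$,*
$$D(z,s,s')\,B((z,s),\omega)\,B((z,s'),\omega)=0.$$

*Proof.* Define $\Phi_i,\Psi_i$ in the same way from $G_i$. They converge to $\Phi,\Psi$ in $L^1$. Applying (T2) to the tight cycle $(v_i,z,v_j,w',w)$ gives
$$\int D_{ij}(z,s,s')\,\Phi_i((z,s),\omega)\,\Psi_j((z,s'),\omega)=0.$$
Pass to the limit using (W1). ∎

### Step 3: high codegree forces many exceptional pairs

Define probability measures $\nu_n$ by $d\nu_n=\tau_n^{-1}e\,d\mu_n$, and put
$$\beta_n(y)=\int B(y,\omega)\,d\nu_n(\omega),\qquad \beta=\frac{\sigma+2\alpha-1}{\alpha}.$$
By (4) and $\alpha>1/3$, we have $\beta>0$.

**Claim 3.** *For a.e. $y\in M$ we have $\liminf_n\beta_n(y)\ge\beta$. In particular, $\beta\le1$.*

*Proof.* The following statements hold for a.e. $(y,\omega)\in M\times I^3$, with inclusions understood up to null sets. Put
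$$d_y(w)=\int\bar G(y,(w,t))\,dt,\qquad T_w=\{t:\bar G(y,(w,t))=0\}.$$
Then $d_y(w)\le1-|T_w|$. Since $y\in L\cap R$, Claim 1(a) gives $L_w\cup R_w\subseteq T_w$. The same holds for $w'$.

Consider two subsets of $I^2$:
$$\Gamma_\omega=(L_w\times R_{w'})\cup(R_w\times L_{w'}),\qquad P_\omega=\{(t,t'):G((w,t),(w',t');f)=1\}.$$
They are disjoint by Claim 1(a). Also $\Gamma_\omega\subseteq T_w\times T_{w'}$ and $|P_\omega|=e(\omega)$.

If $\Phi(y,\omega)=0$, then $P_\omega\subseteq T_w\times I$, so $|T_w|\ge|\Gamma_\omega|+e(\omega)$. If $\Psi(y,\omega)=0$, then $P_\omega\subseteq I\times T_{w'}$, so the same bound holds for $|T_{w'}|$. In every case $|T_w|\ge|\Gamma_\omega|$. Hence
$$\min\{d_y(w),d_y(w')\}\le1-|\Gamma_\omega|-e(\omega)\big(1-B(y,\omega)\big).\tag{5}$$

Fix $y$ and integrate (5) against $\mu_n$. By (3) and (2), the left side tends to $\int d_y(w)\,dw\ge\alpha$. Since
$$|\Gamma_\omega|=|L_w||R_{w'}|+|R_w||L_{w'}|-|M_w||M_{w'}|,$$
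(3) also gives $\int|\Gamma_\omega|\,d\mu_n\to\sigma$. Using $\liminf\tau_n\ge\alpha$, we obtain
$$\alpha\le1-\sigma-\alpha\big(1-\beta_n(y)\big)+o(1).$$
This is the first assertion. The second follows because $|M|>0$ and $\beta_n\le1$. ∎

### Step 4: exceptional pairs make the kernel sparse

**Claim 4.** *We have $\displaystyle\int D\le\int\big(|L_z||R_z|-\beta|M_z|^2\big)\,dz$.*

*Proof.* Fix $0<c<\beta$, and let $M^n=\{y\in M:\beta_n(y)\ge c\}$. By Claim 3, $|M\setminus M^n|\to0$.

For $y\in M^n$ put $u(y,\omega)=B(y,\omega)/\beta_n(y)$. Then $0\le u\le1/c$ and $\int u(y,\omega)\,d\nu_n(\omega)=1$. For $s,s'\in M^n_z$ let
$$\kappa_z(s,s')=\int u((z,s),\omega)\,u((z,s'),\omega)\,d\nu_n(\omega).$$
We have $\kappa_z\le1/c$. Since $\nu_n$ is absolutely continuous, Claim 2 shows that $\kappa_z(s,s')=0$ almost everywhere that $D(z,s,s')>0$. Thus
$$D(z,s,s')\le1-c\,\kappa_z(s,s')\qquad\text{for a.e. }(z,s,s')\text{ with }s,s'\in M^n_z.$$
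By Cauchy–Schwarz,
$$\int_{M^n_z\times M^n_z}\kappa_z\,ds\,ds'=\int\Big(\int_{M^n_z}u((z,s),\omega)\,ds\Big)^2d\nu_n(\omega)\ge|M^n_z|^2.$$
Together with Claim 1(b), this gives $\int D\le\int\big(|L_z||R_z|-c|M^n_z|^2\big)\,dz$. Let $n\to\infty$ and then $c\to\beta$. ∎

### Conclusion

If $0\le m\le\min(l,r)$ and $0\le\beta\le1$, then
$$(1+\beta)(lr-\beta m^2)=(1+\beta)(lr-m^2)+(1-\beta^2)m^2\le2lr-m^2.$$
Claim 4 and $\int D\ge\alpha$ therefore give $(1+\beta)\alpha\le\sigma$. By the definition of $\beta$, the left side equals $\sigma+3\alpha-1$. Hence $\alpha\le1/3$, a contradiction. This proves $\gamma(C_5)=1/3$. ∎

## 4. The seven-cycle

Let $F=C_7$, and again suppose that $\alpha>1/3$. This time we use clone kernels at all vertices simultaneously.

Let $\chi_v(y)=1$ if $y$ lies in no triangle of the link of $v$, meaning that
$$\int\bar G_v(y,y')\,\bar G_v(y',y'')\,\bar G_v(y'',y)\,dy'\,dy''=0.$$
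Otherwise let $\chi_v(y)=0$. Put $\chi^*_v(z,s)=\chi_z(v,s)$.

For a uniformly random point of $I^6$, write
$$X=W(x_1,x_2,x_3;x_{12},x_{13},x_{23}),\qquad \chi_{ij}=\chi_{x_i}(x_j,x_{ij}).$$
The next lemma is the limit form of the observation, used in [7] and [13], that above codegree $n/3$ every edge lies in a copy of $K_4^-$.

**Lemma 5.** *Almost surely, $X(\chi_{12}+\chi_{13})(\chi_{21}+\chi_{23})(\chi_{31}+\chi_{32})=0$.*

*Proof.* Add a random fourth vertex and its three labels. By (1), each pair of the original triple forms an edge with it with conditional probability greater than $1/3$. So two of these three events intersect with positive conditional probability.

By symmetry, consider the case where these are the pairs $12$ and $13$. With $y=(x_2,x_{12})$ and $y'=(x_3,x_{13})$, this says
$$J:=\int\bar G_{x_1}(y,y'')\,\bar G_{x_1}(y',y'')\,dy''>0.$$
The definition of $\chi$ gives $\mathbb E[XJ\chi_{12}]=\mathbb E[XJ\chi_{13}]=0$. Thus $X(\chi_{12}+\chi_{13})=0$ almost surely on $\{J>0\}$. ∎

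**Lemma 6.** *For almost every $v$ there is a function $D_v:I^3\to[0,1]$ with the following properties. Here $\varphi_v(z,s)=\int D_v(z,s,s')\,ds'$, and all identities hold almost everywhere.*

*(K1) $D_v(z,s,s')=D_v(z,s',s)$ and $\int D_v=\alpha$.*

*(K2) $\varphi_v(y)\,\bar G_v(y,y')\,\varphi_v(y')=0$.*

*(K3) $\varphi_v(1-\chi_v)=0$ and $\varphi_v\chi^*_v=0$.*

*(K4) $D_v(z,s,s')\,\chi_z(w,f)\,G_v((z,s),(w,t);f)\,G_v((z,s'),(w,t);f)=0$.*

*Proof.* Apply Lemma 4 with the additional functions $\chi$ and $\chi^*$, at a vertex $v$ satisfying (2). Let $D$ be the clone kernel and write $G=G_v$. Define
$$\lambda(z,s)=\int D(z,s,s')\,ds',\qquad\rho(z,s')=\int D(z,s,s')\,ds.$$
Define $\lambda_{ij},\rho_{ij}$ likewise from $D_{ij}$, so that $\lambda_{ij}\rightharpoonup\lambda$ and $\rho_{ij}\rightharpoonup\rho$.

Put $L=\{\lambda>0\}$, $R=\{\rho>0\}$ and $A=L\cup R$. We have $\int|L_z||R_z|\,dz\ge\int D\ge\alpha$. Hence $|L|,|R|\ge\alpha$, and $|L\cap R|>0$ as in Section 3.

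For $S\subseteq Y$ let
$$N(S)=\Big\{y:\int_S\bar G(y,y')\,dy'>0\Big\}.$$
Write $S\perp S'$ if $\bar G=0$ a.e. on $S\times S'$. We ignore null sets in inclusions and in disjointness. The relation $\perp$ is symmetric, and $S\perp S'$ holds exactly when $N(S)$ is disjoint from $S'$. In particular $S\perp Y\setminus N(S)$, so (2) gives
$$|S|>0\ \Longrightarrow\ |N(S)|\ge\alpha>1/3.\tag{6}$$

*Step 1: $N(L)\perp N(R)$.* For $i<j<k$, apply (T2) to the tight cycle $(z',v_j,v_i,z,w,v_k,w')$. This gives
$$\begin{aligned}\int\ &\lambda_{ij}(z,s_1)\,G_i((z,s_1),(w,t_1);f)\ \rho_{ij}(z',s_2)\,G_j((z',s_2),(w',t_2);f')\\ &\times G_k((z,s),(w,t);f)\,\bar G_k((w,t),(w',t'))\,G_k((z',s'),(w',t');f')=0.\end{aligned}$$
Put $h_\lambda(z,w,f)=\int\lambda(z,s)G((z,s),(w,t);f)\,ds\,dt$, and define $h_\rho$ similarly. By (W1),
$$\int h_\lambda(z,w,f)\,h_\rho(z',w',f')\,G((z,s),(w,t);f)\,\bar G((w,t),(w',t'))\,G((z',s'),(w',t');f')=0.$$
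By Fubini's theorem, $h_\lambda(z,w,f)>0$ for almost every $(z,s,w,t,f)$ with $(z,s)\in L$ and $G((z,s),(w,t);f)=1$. The same holds for $h_\rho$ and $R$. Therefore
$$\int\mathbf 1_L(y_1)\,\bar G(y_1,y_2)\,\bar G(y_2,y_3)\,\bar G(y_3,y_4)\,\mathbf 1_R(y_4)=0,$$
which says that $N(L)\perp N(R)$.

*Step 2: $A\perp A$.* Let $K=N(L\cap R)$, so that $K\subseteq N(L)\cap N(R)$. Since $N(A)=N(L)\cup N(R)$, Step 1 gives $K\perp N(A)$. Thus $N(K)$ is disjoint from $N(A)$, and in particular from $K$.

Suppose that $S=A\setminus N(K)$ has positive measure. Then $S\perp K$, so $N(S)$ is disjoint from $K$. Since $N(S)\subseteq N(A)$, it is also disjoint from $N(K)$. By (6), the sets $K$, $N(K)$, $N(S)$ are three disjoint sets of measure greater than $1/3$, which is impossible. Hence $A\subseteq N(K)$, so $A$ is disjoint from $N(A)$.

*Step 3: $N(A)\perp N(A)$.* Suppose that $S=N(L)\setminus N(R)$ has positive measure. Then $S\perp R$ by the definition of $S$, and $S\perp N(R)$ by Step 1. By Step 2, $R$ is disjoint from $N(R)$. So $R$, $N(R)$, $N(S)$ are three disjoint sets of measure greater than $1/3$, which is impossible.

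By symmetry, $N(L)=N(R)=N(A)$, and Step 1 gives the assertion. For almost every $y\in A$, the function $\bar G(y,\cdot)$ is supported on $N(A)$. It follows that
$$\chi_v=1\quad\text{a.e. on }A.\tag{7}$$

*Step 4: $\chi^*_v=0$ a.e. on $A$.* By Lemma 5 and (T2),
$$\int D_{ij}(z,s,s')\,\chi_{v_i}(z,s)\,\chi_{v_j}(z,s')\,\big(\chi^*_{v_i}(z,s)+\chi^*_{v_j}(z,s')\big)=0.$$
Pass to the limit by (W1) and use (7). This gives $\int(\lambda+\rho)\chi^*_v=0$.

*Step 5: $D$ satisfies (K4).* The definition of $\chi_z$ gives
$$\int\chi_z(y)\,\bar G_z(y,y')\,\bar G_z(y',y'')\,\bar G_z(y'',y)=0.$$
Take $y=(w,f)$, and use (T2) to freeze the vertices of $y',y''$ at $v_i,v_j$. We obtain
$$\int D_{ij}(z,s,s')\,\chi_z(w,f)\,G_i((z,s),(w,t);f)\,G_j((z,s'),(w,t');f)=0.$$
By (W1), the same holds with $D$ and $G$. So for almost every $(z,s,s',w,f)$ with $D(z,s,s')\chi_z(w,f)>0$, one of the functions $G((z,s),(w,\cdot);f)$ and $G((z,s'),(w,\cdot);f)$ vanishes almost everywhere. This implies (K4) for $D$.

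Finally, set
$$D_v(z,s,s')=\frac{\alpha}{2\int D}\big(D(z,s,s')+D(z,s',s)\big).$$
Then (K1) holds and $\{\varphi_v>0\}=A$. Step 2 gives (K2), while (7) and Step 4 give (K3). Condition (K4) survives symmetrisation, because the product of its other factors is symmetric in $s,s'$. ∎

We may choose $D_v(z,s,s')$ to be jointly measurable in all four variables. To see this, let $\mathcal K$ be the set of $[0,1]$-valued functions in $L^2(I^3)$, with the norm topology. Conditions (K1)–(K4) prescribe the values of finitely many integrals, each Borel in $v$ and continuous in the kernel. They therefore define a Borel subset of $I\times\mathcal K$.

By the Jankov–von Neumann theorem [8, Theorem 18.1], a Borel subset of $I\times\mathcal K$ has a Lebesgue measurable selection on its projection to $I$. Here the projection has full measure by Lemma 6. The selection is an element of $L^2(I;L^2(I^3))=L^2(I^4)$, as required.

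### The count

Return to the random labelled triple, and put
$$\varphi_{ij}=\varphi_{x_i}(x_j,x_{ij}),\qquad q=1-\varphi_{13}-\varphi_{31}.$$
By (K3), almost surely $\varphi_{ij}>0$ implies $\chi_{ij}=1$ and $\chi_{ji}=0$. Hence $\varphi_{13}\varphi_{31}=0$, and so $0\le q\le1$. By (K2) and Lemma 5 respectively,
$$X\varphi_{12}\varphi_{13}=0,\qquad X\varphi_{12}\varphi_{23}\varphi_{31}=0\qquad\text{almost surely}.\tag{8}$$

Using $1=q+\varphi_{13}+\varphi_{31}$ and (8), we obtain
$$\begin{aligned}\mathbb E[\varphi_{12}X]&=\mathbb E[\varphi_{12}qX]+\mathbb E[\varphi_{31}\varphi_{12}X]\\&=\mathbb E[\varphi_{12}qX]+\mathbb E[\varphi_{12}\varphi_{23}X]\\&=\mathbb E[\varphi_{12}qX]+\mathbb E[\varphi_{12}\varphi_{23}qX].\end{aligned}\tag{9}$$
The second line relabels the vertices cyclically. The third uses both identities in (8).

Let $x'_{12}$ be a new independent uniform label. Let $X'$ be $X$ with $x_{12}$ replaced by $x'_{12}$, and put $\Delta=D_{x_1}(x_2,x_{12},x'_{12})$. By (K3) and (K4), $\Delta\varphi_{23}XX'=0$ almost surely. Therefore
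$$\mathbb E[\varphi_{12}\varphi_{23}qX]=\mathbb E[\Delta\varphi_{23}qX]\le\mathbb E[\Delta q(1-X')]=\mathbb E[\varphi_{12}q(1-X)].\tag{10}$$
The last equality exchanges $x_{12}$ and $x'_{12}$, which changes neither $\Delta$ nor $q$.

Combining (9) and (10) gives
$$\mathbb E[\varphi_{12}X]\le\mathbb E[\varphi_{12}q].$$
By (1), the left side is at least $\alpha\,\mathbb E\varphi_{12}=\alpha^2$. Given $x_1$, the variables $\varphi_{12}$ and $q$ are independent, and $\mathbb E[\varphi_{12}\mid x_1]=\alpha$ by (K1). So the right side equals $\alpha\,\mathbb Eq=\alpha(1-2\alpha)$.

Thus $\alpha\le1/3$, a contradiction. This proves $\gamma(C_7)=1/3$ and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

The 3-graph $F_{3,3}$ is not 2-colourable: two of $4,5,6$ receive the same colour, which forces $1,2,3$ all to receive the other. So the 3-graph of all triples meeting both sides of a balanced bipartition is $F_{3,3}$-free. This gives the known bound $\gamma(F_{3,3})\ge1/2$.

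For the upper bound, take $W$ and $\alpha$ from Lemma 3 with $F=F_{3,3}$. Let $\bar W(z_1,z_2,z_3)$ be $W$ with its three labels integrated out. Call a measurable set $Z\subseteq I$ *independent* if $\bar W=0$ a.e. on $Z^3$. Let $\zeta$ be the supremum of the measures of independent sets, and fix $\varepsilon>0$.

If $\zeta>0$, choose an independent set $Z$ of positive measure with $|Z|\ge\zeta-\varepsilon$, and choose a typical sequence inside $Z$. If $\zeta=0$, let $Z=\emptyset$ and choose any typical sequence. In both cases (T2) gives
$$D_{ij}=0\quad\text{a.e. on }Z\times I^2.\tag{11}$$

For $i<j<k$ put
$$\theta_{ijk}(z)=\int D_{ij}(z,s,s')\,D_{ik}(z,s,s'')\,D_{jk}(z,s',s'')\,ds\,ds'\,ds''.$$
Freezing the vertices $4,5,6$ of $F_{3,3}$ at $v_i,v_j,v_k$ gives
$$\int\theta_{ijk}(z_1)\,\theta_{ijk}(z_2)\,\theta_{ijk}(z_3)\,\bar W(z_1,z_2,z_3)=0.$$
By (W2) we may assume $\theta_{ijk}\rightharpoonup\theta$. By (W1), the set $\{\theta>0\}$ is independent. Put $Z'=\{\theta>0\}\setminus Z$ and $U=I\setminus(Z\cup Z')$. Then $|Z'|\le\zeta$ and $\int_U\theta_{ijk}\to0$.

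Fix $r\ge3$. Choose $z,s_{m+1},\dots,s_{m+r}$ independently and uniformly in $I$. Form a graph on $\{m+1,\dots,m+r\}$ by joining $i<j$ when $D_{ij}(z,s_i,s_j)=1$. By (T1), its expected edge density is at least $\alpha$.

If $z\in Z$, the graph is almost surely empty, by (11). The probability that $z\in U$ and the graph contains a triangle tends to zero as $m\to\infty$. By Mantel's theorem, a triangle-free graph on $r$ vertices has edge density at most $r/(2r-2)$. Hence
$$\alpha\le|Z'|+\frac{r}{2r-2}\,|U|.$$
Letting $r\to\infty$ gives
$$\alpha\le|Z'|+\frac{1-|Z|-|Z'|}{2}=\frac{1+|Z'|-|Z|}{2}\le\frac{1+\varepsilon}{2}.$$
Since $\varepsilon$ was arbitrary, $\gamma(F_{3,3})=1/2$. ∎
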